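\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,algorithm,algpseudocode}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Dist}[1]{\mathcal{D}(#1)}
\newcommand{\up}{{\uparrow}}
\newcommand{\FF}[1]{\mathbf{F}_{#1}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\err}{\mathit{err}}
\newcommand{\inc}[1]{\mathrm{inc}(#1)}
\newcommand{\dec}[1]{\mathrm{dec}(#1)}
\newcommand{\res}[1]{\mathrm{reset}(#1)}
\newcommand{\lab}[1]{\textsf{#1}}

\title{Quantitative Analysis of Well-Structured MDPs and Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We study infinite-state Markov decision processes (MDPs) and concurrent
stochastic games that are monotone with respect to a well-quasi-order. They
include single-sided MDPs on vector addition systems, the analogous models with
resets, transfers, lossy channels or data, and randomized broadcast protocols.
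We show that the optimal probability of reaching an upward-closed set can be
computed to any precision, for all initial configurations at once, under
assumptions that concern only a single round of the game. This holds although
almost-sure and limit-sure reachability are undecidable. We also determine the
cost. Approximation is $\FF{\omega^\omega}$-complete for counters with resets
and $\FF{\omega^{\omega^\omega}}$-complete for lossy channels, already for MDPs
and constant precision. In both cases the index lies one ordinal exponentiation
above that of the problem without probabilities.
\end{abstract}

\section{Introduction}

Markov decision processes (MDPs) \cite{Put94} describe systems in which some
steps are chosen by a controller or scheduler, called Player~1, and the others
by chance. Stochastic games \cite{Sha53} add an opponent, Player~2. The basic
quantity attached to such a model is its \emph{value}, the best probability with
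which Player~1 can enforce a visit to a target set. If Player~1 is a hostile
scheduler and the target consists of error states, this is the worst-case
failure probability. Qualitative analysis asks whether the value is $1$ and
whether a strategy attains it. Quantitative analysis asks for the number itself.

For infinite-state systems without probabilities, a single theorem accounts for
many decidability results. If the transitions are monotone with respect to a
well-quasi-order and one backward step is computable, then reachability of
upward-closed sets (coverability) is decidable \cite{ACJT00,FS01}. Such
\emph{well-structured} systems include vector addition systems with states
(VASS), their extensions with resets and transfers, lossy channel systems,
broadcast protocols and data nets. For purely probabilistic systems there are
general approximation results too, based on decisiveness \cite{ABM07} or on
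structural conditions for probabilistic well-structured systems \cite{FFFY26}.

Much less is known when choice and chance are combined. Abdulla, Ciobanu, Mayr,
Sangnier and Sproston \cite{ACMSS16} showed that qualitative reachability is
undecidable for MDPs induced by VASS, but decidable for the monotone subclass of
1-VASS-MDPs, in which only Player~1 changes the counters. Their proofs use
properties specific to VASS, such as Karp--Miller acceleration. The results on
parameterized probabilistic networks in \cite{BF13,BFS14} are also qualitative.
Values have been approximated for games with one counter \cite{BBEK13,DM23}, by
first solving the limit problem in which the counter is infinite. Decisiveness
has been extended to MDPs \cite{BBBFV}, but its version for maximal probabilities
fails as soon as Player~1 can increment a counter forever while the target stays
reachable.

\smallskip
{\bf\noindent Our contribution.}
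We prove a quantitative counterpart of the coverability theorem. In every
effective well-structured stochastic game, the value of reaching an
upward-closed set can be approximated to any precision, uniformly over all
configurations (Theorem~\ref{thm:main}). The well-quasi-order is arbitrary, and
the players may move simultaneously. The theorem covers 1-VASS-MDPs and the
corresponding models over all the data structures above. It also yields the
worst-case error probability of a randomized broadcast protocol over all numbers
of processes. We claim nothing new for Markov chains, where monotonicity already
implies decisiveness.

The algorithm cannot start from a qualitative analysis, because almost-sure and
limit-sure reachability are undecidable once counters can be reset
(Theorem~\ref{thm:undec}). It is a form of value iteration with a new stopping
criterion. For finite systems, error bounds for value iteration involve
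quantities that are exponentially small in the number of states, or doubly
exponentially small in concurrent games \cite{HM18,HIM}. We replace the number of
states by a position in a list. The current estimate is a list of configurations
sorted by decreasing value, and the error tolerated at a position depends only on
the entries before it. The head of the list therefore stabilizes whatever happens
in its tail, and the well-quasi-order forces termination.

We then show that this algorithm has optimal complexity in the fast-growing
hierarchy for the two standard well-quasi-orders. Coverability is
$\FF{\omega}$-complete for counters with resets \cite{Sch10,FFSS11} and
$\FF{\omega^\omega}$-complete for lossy channels \cite{CS08,SS11}. Approximating
the value is $\FF{\omega^\omega}$-complete and
$\FF{\omega^{\omega^\omega}}$-complete, respectively
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). It is Ackermann-hard with only
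three counters, whereas coverability is primitive recursive for any fixed number
of counters \cite{FFSS11}. The reason for the jump is that a loop which is left
with probability $2^{-n}$ runs about $2^n$ times without storing a loop counter.
An MDP can thus perform a transfinite recursion without storing its call stack.

\smallskip
{\bf\noindent Outline.}
Section~\ref{sec:models} introduces the models and shows what cannot be computed
for them. Section~\ref{sec:algo} presents the algorithm, and
Section~\ref{sec:complexity} the complexity bounds. Section~\ref{sec:conclusion}
collects the results in Table~\ref{tab:summary}. The proofs are in the appendices.

\section{Models and verification problems}\label{sec:models}

We write $[i..j]$ for the integers from $i$ to $j$, and $\Dist{X}$ for the
probability distributions on a countable set $X$. The expectation of
$f:X\to[0,1]$ under $\mu\in\Dist{X}$ is $\mu(f)$.

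Let $(C,\le)$ be a quasi-order. A sequence $c_1,c_2,\dots$ is \emph{bad} if there
are no $i<j$ with $c_i\le c_j$, and $\le$ is a \emph{well-quasi-order} (wqo) if all
bad sequences are finite. In a wqo, every upward-closed set is the upward closure
$\up B$ of a finite set $B$, called a \emph{basis}. A function $f:C\to[0,1]$ is
\emph{monotone} if $c\le c'$ implies $f(c)\le f(c')$. The \emph{stochastic order}
\cite{KKO77} is defined by $\mu\preceq\mu'$ iff $\mu(W)\le\mu'(W)$ for all
upward-closed $W$. It implies $\mu(f)\le\mu'(f)$ for monotone $f$. A \emph{step
function} is given by a finite set $P$ of pairs in $C\times(\mathbb{Q}\cap[0,1])$.
It maps $c$ to the largest $v$ such that $(c',v)\in P$ for some $c'\le c$, and to
$0$ if there is no such pair.

\subsection{Markov decision processes and stochastic games}

\begin{definition}[Stochastic game]
A stochastic game is a tuple $\langle C,A,B,\delta,T\rangle$, where $C$ is a
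countable set of configurations, $A(c)$ and $B(c)$ are the finite nonempty sets of
actions of Player~1 and Player~2 at $c$, $\delta(c,a,b)\in\Dist{C}$, and
$T\subseteq C$ is the target. The game has \emph{width} $m$ if
$\min(|A(c)|,|B(c)|)\le m$ for all $c$. It is an MDP if $|B(c)|=1$ for all $c$.
\end{definition}

In each round the players choose $a$ and $b$ simultaneously, and the next
configuration is drawn from $\delta(c,a,b)$. MDPs and turn-based games have
width~$1$. Strategies may be randomized and may depend on the history. The
\emph{value} $V(c)$ is the supremum over the strategies of Player~1 of the infimum
over those of Player~2 of the probability of visiting $T$ from $c$.

For $y\in\Dist{B(c)}$ put $\delta(c,a,y)=\sum_b y(b)\,\delta(c,a,b)$. For
$f:C\to[0,1]$ let $\Phi f(c)=1$ if $c\in T$, and otherwise
\[
  \Phi f(c)=\min_{y\in\Dist{B(c)}}\ \max_{a\in A(c)}\ \delta(c,a,y)(f).
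\]
This is the value of a finite matrix game. In a game of width $m$, the minimum is
attained by some $y$ with at most $m$ positive entries \cite{SS50}.

Let $V_0$ be the indicator function of $T$, and $V_{t+1}=\Phi V_t$. We use two
standard facts (see, e.g., \cite{dAM04}). First, $V_t$ is the value of visiting $T$
within $t$ rounds, so $V_t\le V_{t+1}\le V$. Second, if $U:C\to[0,1]$ satisfies
$\Phi U\le U$, then $V\le U$. Indeed, if Player~2 always plays a minimizing $y$ for
$U$, then $U$ is a supermartingale until $T$ is visited.

\subsection{Well-structured games}

\begin{definition}[Well-structured game]\label{def:wsg}
A game of finite width $m$ is \emph{well-structured} for a wqo $\le$ on $C$ if $T$
is upward closed and the following conditions hold.
\begin{itemize}
\item \emph{Monotonicity.} For $c\le c'$ there are maps $\varphi:A(c)\to A(c')$ and
$\psi:B(c')\to B(c)$ with $\delta(c,a,\psi(b))\preceq\delta(c',\varphi(a),b)$ for
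all $a\in A(c)$, $b\in B(c')$.
\item \emph{Coarseness.} For each upward-closed $W$ there is $p(W)\in(0,1]$ such
that every positive number $\delta(c,a,b)(W)$ is at least $p(W)$.
\end{itemize}
The game is \emph{effective} if $\le$ is decidable, $m$ and a basis of $T$ are
given, and
\begin{description}
\item[(E1)] from a basis of $W$ one can compute a rational $p(W)$ as above;
\item[(E2)] from a step function $L$ and a rational $\eta>0$ one can compute a step
function $L'$ with $L'\le\Phi L\le L'+\eta$.
\end{description}
\end{definition}

By monotonicity, $\Phi$ preserves monotone functions: if $y$ is optimal at $c'$,
then Player~2 can use its image under $\psi$ at $c$. Hence every $V_t$ is monotone.
Coarseness is automatic if there are only finitely many transition probabilities.
Condition (E2) is the analogue of computing one backward step.

Our first family of examples extends the 1-VASS-MDPs of \cite{ACMSS16} to arbitrary
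data. A \emph{data domain} is a countable wqo $(D,\le)$ with decidable order,
together with a set of \emph{operations} that contains the identity. An operation
is a finitely branching relation $R\subseteq D\times D$ such that $e\,R\,f$ and
$e\le e'$ imply $e'\,R\,f'$ for some $f'\ge f$. We require that bases of $D$, of
$\up e\cap\up f$ and of $R^{-1}(\up f)$ be computable.

\begin{definition}[Single-sided game]
A single-sided game over $D$ has a finite set $Q=Q_1\uplus Q_P$ of control states.
Each $q\in Q_1$ has finitely many transitions $(q,R,q')$, where $R$ is an operation.
Each $q\in Q_P$ has finite action sets for both players and rational distributions
$\delta(q,a,b)\in\Dist{Q}$.
\end{definition}

The configurations are $Q\times D$, ordered by equality on $Q$ and by $\le$ on $D$.
At $(q,e)$ with $q\in Q_1$, Player~1 picks a transition $(q,R,q')$ and moves to some
$(q',f)$ with $e\,R\,f$. At $q\in Q_P$ only the control state changes. To exclude
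deadlocks, every state of $Q_1$ has an identity transition to a losing sink. If all
action sets in $Q_P$ are singletons, we have a \emph{single-sided MDP}.

Vector additions on $\nat^d$ give 1-VASS-MDPs, and the transitions of data nets
\cite{LNORW08} give another instance. We study two domains in detail.
\begin{itemize}
\item In \emph{reset games}, $D=\nat^d$. The operations on a counter $x$ are
$\inc{x}$, $\res{x}$, and $\dec{x}$, which requires $x>0$.
\item In \emph{channel games}, $D=(\Sigma^*)^d$ with the subword order. One can
append a letter to a channel, empty a channel, or read a letter $a$. Reading
requires that $a$ occurs, and removes the shortest prefix that ends in $a$.
\end{itemize}
Channel games model lossy channels whose losses are controlled by Player~1.
Emptying is only a convenience, since it amounts to writing and then reading a
reserved letter. A counter is a channel over one letter.

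In our second family, chance acts on unboundedly many tokens at once.

\begin{definition}[Token game]
A token game has a finite set $Q$ of control states, a dimension $d$, a width $m$
and finitely many rules. A rule consists of a source $q\in Q$, a guard
$\mathbf{u}\in\nat^d$ and, for each $b\in[1..m]$, finitely supported rational
distributions $\nu_b\in\Dist{Q\times\nat^d}$ and
$\rho_{b,1},\dots,\rho_{b,d}\in\Dist{\nat^d}$. Every state has a rule with guard
$\mathbf{0}$.
\end{definition}

At $(q,\mathbf{x})\in Q\times\nat^d$, Player~1 picks a rule with source $q$ and
$\mathbf{u}\le\mathbf{x}$, while Player~2 picks $b$. The tokens $\mathbf{u}$ are
removed. Every remaining token in counter $i$ is independently replaced by a vector
of tokens drawn from $\rho_{b,i}$. Finally, $\nu_b$ yields the new control state and
a vector that is added.

Token games include reset games and their versions with transfers. They also
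include randomized broadcast protocols. There, counter $i$ holds the processes in
local state $i$, the guard is the sender, $\nu_b$ gives its next state, and
$\rho_{b,i}$ is the random reaction of a receiver in state $i$.

\begin{lemma}\label{lem:examples}
Single-sided games and token games, with an upward-closed target given by a basis,
are effective well-structured games. For reset, channel and token games, (E1) and
(E2) take elementary time.
\end{lemma}

\subsection{Verification problems for well-structured games}

Given a game and an initial configuration $c_0$, we consider the following problems.
\begin{enumerate}
\item The \emph{approximation problem}: Given a rational $\epsilon\in(0,1)$, compute
a number within $\epsilon$ of $V(c_0)$.
\item The \emph{limit-sure reachability problem}: Is $V(c_0)=1$?
\item The \emph{almost-sure reachability problem}: Can Player~1 ensure a visit to
$T$ with probability~$1$?
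\item The \emph{approximation problem for repeated reachability}: As in~1, for the
value of visiting $T$ infinitely often.
\end{enumerate}
Monotonicity of the underlying transition system alone does not suffice for
approximation. The reduction from Minsky machines to general VASS-MDPs in
\cite{ACMSS16} gives value $1$ if the machine halts, and at most $1/2$ otherwise.

\subsection{Undecidability of the qualitative problems}

We describe single-sided MDPs as programs. Player~1 resolves all choices except
coin tosses, and loses if the program blocks.

The following \emph{budget program} uses a known technique for reset and lossy
machines \cite{DFS98,May03}. Let $M$ be a deterministic Minsky machine \cite{Min67}
whose counters $z_1,z_2$ start at $0$. A \emph{round} starts with $z_1=z_2=0$, uses a
third counter $x$, and proceeds as follows.
\begin{enumerate}
\item Simulate any number of steps of $M$ from its initial state. An increment of
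$z_i$ takes a token from $x$, a decrement returns a token to $x$, and a successful
zero test is replaced by $\res{z_i}$.
\item Reset $x$. Move any number of tokens from $z_1,z_2$ to $x$. Reset $z_1$ and
$z_2$, and increment $x$.
\end{enumerate}

\begin{lemma}\label{lem:budget}
Consider a round that starts with $x=n$. If the run of $M$ is unbounded, the round
can end with $x=n+1$. If $z_1+z_2\le S$ throughout the run of $M$, the round can
only end with $x\le\max(n,S+1)$.
\end{lemma}

Adding a test that is passed with probability $1-2^{-x}$ shows that the
decidability results of \cite{ACMSS16} do not survive the addition of resets.

\begin{theorem}\label{thm:undec}
For reset MDPs, and hence for channel and token games, limit-sure and almost-sure
reachability are undecidable, and the value of repeated reachability cannot be
approximated.
\end{theorem}

\subsection{Ordinals and fast-growing complexity classes}

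We follow \cite{Sch14,Sch16}. All ordinals are below $\varepsilon_0$, and $\oplus$
denotes the natural sum. The \emph{norm} $N\alpha$ is the largest coefficient that
occurs, at any depth, in the Cantor normal form of $\alpha$. For $\alpha>0$ in normal
form, $\alpha[n]$ is defined by
\[
 (\gamma+1)[n]=\gamma,\quad
 (\gamma+\omega^{\beta+1})[n]=\gamma+\omega^\beta(n+1),\quad
 (\gamma+\omega^{\lambda})[n]=\gamma+\omega^{\lambda[n]},
\]
where $\lambda$ is a limit ordinal. Then $\alpha[n]$ is nondecreasing in $n$,
$N(\alpha[n])\le\max(N\alpha,n+1)$, and
\begin{equation}\label{eq:norm}
  \beta<\alpha\ \text{ and }\ N\beta\le n\quad\text{imply}\quad\beta\le\alpha[n].
\end{equation}
The \emph{fast-growing functions} are $F_0(n)=n+1$,
$F_{\alpha+1}(n)=F_\alpha^{n+1}(n)$ and $F_\lambda(n)=F_{\lambda[n]}(n)$. They are
increasing and satisfy $F_\alpha(n)>n$.

For $\beta\ge\omega$, let $\mathcal{F}_{<\beta}$ be the class of functions computable
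in time bounded by a fixed iterate of some $F_\gamma$ with $\gamma<\beta$. The class
$\FF{\beta}$ consists of the problems solvable in time $F_\beta(r(n))$ for some
$r\in\mathcal{F}_{<\beta}$, and reductions are taken from $\mathcal{F}_{<\beta}$. An
elementary function of such a time bound is dominated by another such bound
\cite[Sect.~4]{Sch16}. The class $\FF{\omega}$ is also called \textsc{Ackermann}. We
use the length function theorem for ordinals in the following form.

\begin{theorem}\label{thm:length}
{\upshape\cite[Thm.~3.3]{Sch14}, \cite[Sect.~4]{Sch16}}
Let $\beta\ge\omega$, and let $g$ be an increasing elementary function with $g(n)>n$.
Suppose that, on inputs of size $n$, iteration $t$ of an algorithm takes time at
most $g^t(n)$ and carries an ordinal $\alpha_t<\omega^\beta$ with
$N\alpha_t\le g^t(n)$, where $\alpha_1>\alpha_2>\cdots$. Then the problem that the
algorithm solves is in $\FF{\beta}$.
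\end{theorem}

\section{Verification of well-structured games}\label{sec:algo}

Fix an effective well-structured game of width $m$ and a rational
$\epsilon\in(0,1)$. Iterating $\Phi$ gives lower bounds on $V$. The difficulty is to
recognize when such a bound is within $\epsilon$ of $V$.

\subsection{A stopping criterion}

Lower bounds are stored as lists $s=(c_1,v_1)\cdots(c_k,v_k)$, with $k\ge0$, of
configurations and rationals. For such a list put $v_0=1$, $v_{k+1}=0$ and
\[
  W_0=T,\qquad W_i=W_{i-1}\cup\up c_i\quad(1\le i\le k),\qquad W_{k+1}=C.
\]
We call $s$ a \emph{staircase} if $v_0\ge v_1\ge\dots\ge v_k>0$ and
$c_i\notin W_{i-1}$ for all $i\in[1..k]$. In particular, $c_1,\dots,c_k$ is then a bad
sequence. Let $\pos(c)$ be the least $i$ with $c\in W_i$. The staircase represents
the step function $L_s(c)=v_{\pos(c)}$.

A position $i\in[1..k+1]$ is \emph{open} if $v_i<v_{i-1}$. Its \emph{tolerance} $h_i$
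is defined by
\[
  h_0=\epsilon,\qquad h_i=\Big(\frac{p(W_{i-1})\,h_{i-1}}{4m}\Big)^{m+1}.
\]
The tolerances decrease strictly, and $h_i$ depends only on $c_1,\dots,c_{i-1}$.

\begin{lemma}\label{lem:stop}
Let $s$ be a staircase with $\Phi L_s(c)\le v_i+2h_i$ for every open position $i$ and
every $c\notin W_{i-1}$. Then
\[
  U(c)=\epsilon+\min_{0\le j\le\pos(c)}(v_j-h_j)
\]
satisfies $\Phi U\le U$. Consequently $V\le U\le L_s+\epsilon$.
\end{lemma}

Roughly, $U$ adds the correction $\epsilon-h_j$ to the value at position $j$. If the
next round cannot lead to an earlier position, then $U$ cannot increase. If it can,
coarseness makes this event so likely that the expected loss in correction outweighs
the error $2h_j$. In a concurrent game, the mixed choice of Player~2 could itself
make the event very unlikely. The exponent $m+1$ leaves room to delete the very small
probabilities from that choice.

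\subsection{Approximating the value}

Algorithm~\ref{alg} looks for a violation of the criterion. When it finds one at
position $i$, it puts the violating configuration there, raises $v_i$ by one
tolerance (at most to $v_{i-1}$), and discards all later entries. The result is again
a staircase.

\begin{algorithm}[htbp]
\begin{algorithmic}[1]
\Require an effective well-structured game and a rational $\epsilon\in(0,1)$
\Ensure a step function $L$ with $L\le V\le L+\epsilon$
\State $s\gets$ the empty list
\Loop
  \State let $s=(c_1,v_1)\cdots(c_k,v_k)$, and compute $h_1,\dots,h_{k+1}$ by (E1)
  \State compute a step function $L'$ with $L'\le\Phi L_s\le L'+h_{k+1}$ by (E2)
  \If{some open $i$ and some pair $(c,v)$ of $L'$ satisfy $c\notin W_{i-1}$ and
      $v\ge v_i+h_i$}
    \State $s\gets(c_1,v_1)\cdots(c_{i-1},v_{i-1})\,\big(c,\min(v_{i-1},v_i+h_i)\big)$
  \Else
    \State \Return $L_s$
  \EndIf
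\EndLoop
\end{algorithmic}
\caption{Approximating the value of a well-structured game.}\label{alg}
\end{algorithm}

We call an execution of line~6 an \emph{update at position $i$}. While the earlier
entries stay fixed, so does $h_i$, and position $i$ can be updated only finitely
often. An infinite run would therefore converge to an infinite bad sequence.

\begin{lemma}\label{lem:term}
Algorithm~\ref{alg} halts on every input.
\end{lemma}

After $t$ updates we have $L_s\le V_t$. Together with the two lemmas, this gives our
main theorem.

\begin{theorem}\label{thm:main}
Given an effective well-structured game and a rational $\epsilon\in(0,1)$, one can
compute a step function $L$ and a number $t$ such that
\[
  L(c)\le V_t(c)\le V(c)\le L(c)+\epsilon\qquad\text{for all }c\in C.
\]
\end{theorem}

The output also describes $\epsilon$-optimal strategies from every configuration.
Player~1 plays optimally for the horizon $t$, and Player~2 plays the memoryless
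strategy associated with the function $U$ of Lemma~\ref{lem:stop}. Moreover, the
supremum of $L$ over a set $I$ is the largest $v$ among the pairs $(c,v)$ of $L$ such
that $\up c$ meets $I$, or $0$ if there is none. Hence Lemma~\ref{lem:examples} yields
the following.

\begin{corollary}\label{cor:param}
The approximation problem is solvable for token games and for single-sided games
over every data domain. One can also approximate $\sup_{c\in I}V(c)$ for every
nonempty set $I$ for which $\up c\cap I\ne\emptyset$ is decidable. In particular, one
can approximate the probability that a randomized broadcast protocol reaches an
error state, maximized over all schedulers and all numbers of processes.
\end{corollary}

\section{Complexity for counters and channels}\label{sec:complexity}

\subsection{Upper bounds}

We first rank bad sequences by ordinals. The next lemma is a version of the residual
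construction of \cite{SS11}. Counters are the case $|\Sigma|=1$.

\begin{lemma}\label{lem:rank}
To every finite bad sequence $\sigma$ over $Q\times(\Sigma^*)^d$ one can assign an
ordinal $o(\sigma)\le\omega^{\omega^{|\Sigma|-1}\cdot d}\cdot|Q|$ such that
$o(\sigma c)<o(\sigma)$ whenever $\sigma c$ is bad, and
$No(\sigma)\le|Q|+d+|\Sigma|+\|\sigma\|$. Here $\|\sigma\|$ is the total number of
letters in $\sigma$.
\end{lemma}

The classical coverability algorithm only ever extends a bad sequence, so $o$ is a
ranking function for it. Algorithm~\ref{alg} also truncates its sequence. Its progress
is measured by
\begin{equation}\label{eq:rank}
  \mathit{rank}(s)=\sum_{i=1}^{k+1}\omega^{o(c_1\cdots c_{i-1})}\cdot
  \Big\lceil\frac{v_{i-1}-v_i}{h_i}\Big\rceil ,
\end{equation}
where $o$ appears in the exponent. Theorem~\ref{thm:length} then gives the following
bounds.

\begin{theorem}\label{thm:upper}
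The approximation problem is in $\FF{\omega^\omega}$ for reset games and token games,
and in $\FF{\omega^{d+1}}$ if their dimension $d$ is fixed. For channel games it is in
$\FF{\omega^{\omega^\omega}}$.
\end{theorem}

\subsection{Lower bounds}

We construct a small MDP whose value tends to $1$ as a counter $x$ grows, but is at
most $1/4$ while $x<F_\alpha(k)$. It stores an ordinal as a \emph{code} $w$. A code
denotes an ordinal $\pi(w)$, and if $\pi(w)>0$ it has a reduct $w[n]$ for each
$n\in\nat$. We use two kinds of codes, each with a parameter $r$.

A \emph{counter code} is a vector $w=(\ell_0,\dots,\ell_r)\in\nat^{r+1}$, with
$\pi(w)=\omega^r\ell_r+\dots+\omega\ell_1+\ell_0$. To obtain $w[n]$, take the least
$i$ with $\ell_i>0$, decrement $\ell_i$ and, if $i>0$, set $\ell_{i-1}$ to $n+1$.

\emph{Word codes} are adapted from Karandikar and Schmitz \cite{KS13}. They are the
words over $\{a_0,\dots,a_r,\#\}$. If deleting all $\#$ from a word $u$ leaves
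$a_{i_1}\cdots a_{i_l}$, put $\kappa(u)=\omega^{i_1}+\dots+\omega^{i_l}$, with ordinary
ordinal addition. Then $\pi(w)$ is the natural sum of $\omega^{\kappa(u)}$ over all
factorizations $w=u\#u'$. For $u$ without $\#$, the reducts are
\begin{align*}
 (\#u')[n]&=u',\\
 (u\,a_0\,\#\,u')[n]&=u\,\#^{n+1}a_0\,u',\\
 (u\,a_{i+1}\,\#\,u')[n]&=u\,a_i^{n+1}\,\#\,a_{i+1}\,u'.
\end{align*}

\begin{lemma}\label{lem:codes}
Both kinds of codes have the following properties.
\begin{enumerate}
\item If $w\le w'$ then $\pi(w)\le\pi(w')$.
\item If $\pi(w)>0$ then $\pi(w)[n]\le\pi(w[n])<\pi(w)$.
\item There is a program \lab{climb} without coin tosses, over counters with resets
or over channels respectively, that behaves as follows. Every complete execution
moves some number $n$ of tokens from a counter $y$ to a counter $x$, and replaces the
stored code $w$ by some $w'$ with $\pi(w')>0$ and $w'[n]\le w$. Conversely, if $y=n$
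and $w=w'[n]$, then some execution moves $n$ tokens and produces $w'$.
\end{enumerate}
\end{lemma}

Fix $k\ge8$ and a code $w^*$ whose ordinal $\alpha=\pi(w^*)$ has norm at most $k$.
Figure~\ref{fig:ladder} shows the \emph{ladder program}. To climb while keeping $n$
tokens in $x$, Player~1 needs $n$ heads in a row. A failure destroys the code and
costs a token. Player~1 must therefore be prepared to rebuild the previous code about
$2^n$ times, and the same holds recursively for each rebuilding.

\begin{figure}[htbp]
\centering
\begin{tabular}{r@{\quad}l}
\lab{restart}: & $\dec{x}$; overwrite $w$ by any code of the ordinal $0$\\
\lab{choose}:  & go to \lab{leave} or to \lab{attempt}\\
\lab{leave}:   & check that $w\ge w^*$ and $x\ge k$; go to $q_F$\\
\lab{attempt}: & repeat any number of times:\\
               & \qquad $\dec{x}$; $\inc{y}$; toss a fair coin; on tails go to \lab{fail}\\
               & $\res{x}$; \lab{climb}; $\res{y}$; go to \lab{choose}\\
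\lab{fail}:    & repeat any number of times: $\dec{y}$; $\inc{x}$\\
               & $\res{y}$; go to \lab{restart}
\end{tabular}
\caption{The ladder program, with target state $q_F$. The checks in \lab{leave} are
made by decrementing or reading.}\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lem:ladder}
Let $f(n)$ be the value of the ladder program at \lab{restart} with $x=n$ and $y=0$.
Then $f(n)\le1/4$ for all $n<F_\alpha(k)$, and $\lim_{n\to\infty}f(n)=1$.
\end{lemma}

Now let the budget program supply the initial value of $x$. The ladder distinguishes
a machine whose run is unbounded from one that stays well below $F_\alpha(k)$.

\begin{theorem}\label{thm:lower}
Distinguishing $V(c_0)=1$ from $V(c_0)\le1/4$ is $\FF{\omega^\omega}$-hard for reset
MDPs and $\FF{\omega^{\omega^\omega}}$-hard for channel MDPs. For reset MDPs with
three counters it is $\FF{\omega}$-hard.
\end{theorem}

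\section{Conclusion and Future Work}\label{sec:conclusion}

Table~\ref{tab:summary} lists the results. The value of reaching an upward-closed
set can be approximated over any wqo, while the other three problems are unsolvable
already for counters with resets.

\begin{table}[htb]
\centering
\begin{tabular}{l||c|c|c}
 & reset, token & channel & general\\ \hline
coverability, no probabilities (known)
 & $\FF{\omega}$ & $\FF{\omega^\omega}$ & $\checkmark$\\ \hline
approximation (Thms.~\ref{thm:main}--\ref{thm:lower})
 & $\FF{\omega^\omega}$ & $\FF{\omega^{\omega^\omega}}$ & $\checkmark$\\ \hline
limit-sure reachability (Thm.~\ref{thm:undec}) & $\times$ & $\times$ & $\times$\\ \hline
almost-sure reachability (Thm.~\ref{thm:undec}) & $\times$ & $\times$ & $\times$\\ \hline
approximating repeated reach. (Thm.~\ref{thm:undec}) & $\times$ & $\times$ & $\times$
\end{tabular}
\smallskip
\caption{Verification of effective well-structured games. A class means that the
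problem is complete for it, $\checkmark$ that it is solvable, and $\times$ that it is
not. All lower bounds hold for MDPs.}\label{tab:summary}
\end{table}

The exact complexity for a fixed number of counters with resets remains to be
determined. We expect the same jump by one ordinal exponentiation for data nets. The
proof of Lemma~\ref{lem:ladder} uses codes only through Lemma~\ref{lem:codes}, so the
task is to find codes for larger ordinals. Channel systems whose losses are purely
random are not monotone in our sense and lie outside Theorem~\ref{thm:main}.

\newpage
\appendix

\section{Proofs of Section \ref{sec:models}}

\subsection{Proof of Lemma \ref{lem:examples}}

\begin{proof}
\emph{Single-sided games.} The width is finite, because Player~2 has a choice only in
the finitely many states of $Q_P$. Monotonicity follows from that of the operations.
For $p(W)$ take the least positive probability in the game. We compute $\Phi L$
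exactly, as the step function given by the following pairs.
\begin{itemize}
\item The pairs $(c,1)$, for $c$ in the basis of $T$.
\item For each transition $(q,R,q')$ and each pair $((q',f),v)$ of $L$, the pairs
$((q,e),v)$ with $e$ in a basis of $R^{-1}(\up f)$.
\item For each $q\in Q_P$ and each vector $(v_{q'})_{q'\in Q}$ whose entries are $0$ or
occur in $L$, the pairs $((q,e),v)$ defined as follows. The element $e$ ranges over a
basis of $\{e\mid L(q',e)\ge v_{q'}\text{ for all }q'\}$, which is an intersection of
sets with known bases. The number $v$ is the rational value of the matrix game with
entries $\sum_{q'}\delta(q,a,b)(q')\,v_{q'}$.
\end{itemize}
The last item is correct because the value of a matrix game is monotone in its
entries. For counters and channels, a minimal element of an intersection has at most
as many letters as the intersected basis elements together. A minimal predecessor of
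$\up f$ has at most one letter more than $f$. So the computation is elementary.

\emph{Token games.} A rule that is enabled at $\mathbf{x}$ is enabled at every
$\mathbf{x}'\ge\mathbf{x}$. Couple the two steps by using the same draws for $\nu_b$ and
for the common tokens. The additional tokens contribute a nonnegative vector, which
proves monotonicity.

Let $p_0$ be the least positive probability in the rules. Suppose that some outcome of
a step covers a basis element of $W$ with $n$ tokens. Then the draw from $\nu_b$ and the
draws of at most $n$ tokens already cover it, and these draws have joint probability at
least $p_0^{n+1}$. Taking the largest $n$ over the basis gives (E1).

For (E2), let $K$ bound all entries of the guards, of the basis of $T$ and of the
vectors occurring in $L$. Choose $H\ge K$ such that, for each distribution $\rho_{b,i}$
in the rules, $H-K$ independent draws contain every element of its support at least
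$K$ times with probability at least $1-\eta/d$. By Chebyshev's inequality, an $H$ of
elementary size suffices.

Let $\hat{\mathbf{x}}$ be $\mathbf{x}$ with all entries above $H$ lowered to $H$. The
configurations $(q,\mathbf{x})$ and $(q,\hat{\mathbf{x}})$ enable the same rules and
agree on membership in $T$. Couple their steps as above. The two successors differ only
in counters that can receive tokens from a lowered counter. With probability at least
$1-\eta$, all these counters are at least $K$ in both successors, and then $L$ takes the
same value on both. Thus
\[
 \Phi L(q,\hat{\mathbf{x}})\le\Phi L(q,\mathbf{x})\le\Phi L(q,\hat{\mathbf{x}})+\eta .
\]
So we can let $L'$ consist of the pairs $(c,\Phi L(c))$ with $c\in Q\times[0..H]^d$. These
are computable in elementary time. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lem:budget}}

\begin{proof}
If the run of $M$ is unbounded, Player~1 simulates it faithfully until $z_1+z_2=n$, so
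that $x=0$, and then moves all tokens back. The round ends with $x=n+1$.

Now let the run be bounded by $S$. Before the final increment, the sum $x+z_1+z_2$
changes only through resets. If some reset deletes a token, the round ends with
$x\le n$. Otherwise the simulation was faithful and stopped with $x=0$. Then
$n=z_1+z_2\le S$ at that point, and the round ends with $x\le S+1$. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:undec}}

\begin{proof}
It is undecidable whether the run of a Minsky machine $M$ is bounded. Let a
\emph{lottery} be the following program. Repeat ``$\dec{x}$; $\inc{y}$; toss a fair
coin'' until heads appears, then move any number of tokens from $y$ to $x$ and reset
$y$. Started with $x=n$ and $y=0$, it does not increase $x$ and is completed with
probability at most $1-2^{-n}$. Player~1 can attain this probability and restore $x=n$.

For limit-sure reachability, let Player~1 play any number of rounds of the budget
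program, then one lottery, and then enter the target. By Lemma~\ref{lem:budget}, the
value is $1$ iff the run of $M$ is unbounded.

For repeated reachability, start with $x=3$ and alternate lotteries and rounds. The
target is the control state in which a round starts. If the run of $M$ is unbounded,
the value is at least $1-\sum_{n\ge3}2^{-n}=3/4$. Otherwise $x$ is bounded, every
lottery fails with probability bounded away from $0$, and the value is $0$.

Finally, it is undecidable whether a VASS with resets has a run that visits a given
control state infinitely often \cite{May03}. At each visit of that state, insert a coin
toss that leads to the target on heads. The target can be reached almost surely iff
such a run exists. \qed
\end{proof}

\section{Proofs of Section \ref{sec:algo}}

\subsection{Proof of Lemma \ref{lem:stop}}

\begin{proof}
Write $L=L_s$. We have $U\ge0$ because $h_j\le\epsilon$ for all $j$, and the term $j=0$
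shows $U\le1$. The term $j=\pos(c)$ shows
\begin{equation}\label{eq:U}
  U(c)\le L(c)+\epsilon-h_{\pos(c)}\qquad\text{for all }c .
\end{equation}
It remains to prove $\Phi U(c)\le U(c)$ for a given $c$. Choose $j\le\pos(c)$ with
$U(c)=\epsilon+v_j-h_j$. If $j=0$ then $U(c)=1$ and we are done. So let $j\ge1$. Then
$c\notin W_{j-1}$, and in particular $c\notin T$. Position $j$ is open, since
$v_j=v_{j-1}$ would give $v_{j-1}-h_{j-1}<v_j-h_j$, contrary to the choice of $j$. By the
hypothesis, there is $y\in\Dist{B(c)}$ with at most $m$ positive entries such that
\[
  \delta(c,a,y)(L)\le v_j+2h_j\qquad\text{for all }a\in A(c).
\]

We first remove the very small entries of $y$. Put $p=p(W_{j-1})$ and
$\theta=p\,h_{j-1}/(4m)$, so that $h_j=\theta^{m+1}$ and $\theta<1/m$. One of the $m+1$
disjoint intervals $(\theta^{l+1},\theta^l]$ with $l\in[0..m]$ contains no entry of $y$.
For this interval $l\ge1$, because the largest entry is at least $1/m$. Put
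$\gamma=\theta^l$. Then $h_j\le\theta\gamma$, and every entry of $y$ is either greater
than $\gamma$ or at most $\theta\gamma$. Obtain $y'$ by moving the mass of the entries of
the second kind to a largest entry. The mass moved is at most $m\theta\gamma$, and all
positive entries of $y'$ exceed $\gamma$.

Fix $a\in A(c)$ and put $\mu=\delta(c,a,y')$. Then $\mu(L)\le v_j+2h_j+m\theta\gamma$.
We show $\mu(U)\le U(c)$ in two cases.
\begin{itemize}
\item Suppose that $\mu(W_{j-1})=0$. Every successor $c'$ has $\pos(c')\ge j$, and hence
$U(c')\le\epsilon+v_j-h_j=U(c)$.
\item Suppose that $\mu(W_{j-1})>0$. By coarseness and the choice of $y'$ we have
$\mu(W_{j-1})\ge\gamma p$. Every $c'\in W_{j-1}$ satisfies $h_{\pos(c')}\ge h_{j-1}$. By
\eqref{eq:U} and $p\,h_{j-1}=4m\theta$,
\begin{align*}
 \mu(U)&\le\mu(L)+\epsilon-\gamma p\,h_{j-1}\\
       &\le v_j+\epsilon+2h_j-3m\theta\gamma\ \le\ v_j+\epsilon-h_j\ =\ U(c).
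\end{align*}
\end{itemize}
As $a$ was arbitrary, $y'$ witnesses $\Phi U(c)\le U(c)$. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lem:term}}

\begin{proof}
Suppose that there are infinitely many updates. We show by induction on $i\ge1$ that
only finitely many of them occur at position $i$.

By the induction hypothesis, from some time on no update occurs at a position below
$i$. From then on the entries before position $i$ are fixed, and so are $v_{i-1}$ and
$h_i$. An update at a position above $i$ does not change $v_i$. An update at position $i$
decreases the natural number $\lceil(v_{i-1}-v_i)/h_i\rceil$ by one. Hence there are only
finitely many updates at position $i$.

So for every $i$, all late updates occur at positions above $i$. Therefore the $i$-th
entry eventually exists and stays fixed. Let $c_i$ be its configuration. Every finite
prefix of $c_1,c_2,\dots$ occurs in a staircase, so this is an infinite bad sequence, a
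contradiction. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We first show that $L_s\le V_t$ after $t$ updates. Initially $L_s=V_0$. Suppose that
$L_s\le V_t$ and that an update uses the pair $(c,v)$ of $L'$. The new entry has value at
most
\[
  v\le L'(c)\le\Phi L_s(c)\le V_{t+1}(c).
\]
Each retained entry satisfies $v_j=L_s(c_j)\le V_{t+1}(c_j)$. Since $V_{t+1}$ is monotone
and equals $1$ on $T$, the new step function is at most $V_{t+1}$.

By Lemma~\ref{lem:term}, the algorithm returns after some number $t$ of updates. Consider
the last iteration, an open position $i$, and $c\notin W_{i-1}$. Every pair $(c',v)$ of
$L'$ with $c'\le c$ has $c'\notin W_{i-1}$, because $W_{i-1}$ is upward closed. As the test
in line~5 failed, $v<v_i+h_i$. Hence
$\Phi L_s(c)\le L'(c)+h_{k+1}\le v_i+2h_i$. Lemma~\ref{lem:stop} now gives
$V\le L_s+\epsilon$. \qed
\end{proof}

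\section{Proofs of Section \ref{sec:complexity}}

\subsection{Proof of Lemma \ref{lem:rank}}

\begin{proof}
A \emph{box} is a product $\Sigma_1^*\times\dots\times\Sigma_l^*$ with $l\ge0$ and
nonempty $\Sigma_j\subseteq\Sigma$. Its \emph{weight} is $\omega^\xi$, where
$\xi=\bigoplus_j\omega^{|\Sigma_j|-1}$. With each bad sequence $\sigma$ we associate a
finite family of boxes, and a map $\varphi_\sigma$ from the complement of $\up\sigma$ to
their disjoint union. The map will not increase the number of letters, and
$\varphi_\sigma(c)\le\varphi_\sigma(c')$ will imply $c\le c'$. We define $o(\sigma)$ as the
natural sum of the weights of the boxes. For the empty sequence, take $|Q|$ copies of
$(\Sigma^*)^d$ and the identity.

Suppose that $\sigma c$ is bad, and that $\varphi_\sigma(c)=(w_1,\dots,w_l)$ lies in the box
$P$. We replace $P$ by boxes $P_{j,e}$, for $j\in[1..l]$ and $0\le e<|w_j|$. If
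$w_j=b_1b_2\cdots$, then $P_{j,e}$ is obtained from $P$ by replacing the factor $\Sigma_j^*$
by
\[
  (\Sigma_j\setminus\{b_1\})^*\times\dots\times(\Sigma_j\setminus\{b_{e+1}\})^* ,
\]
or by deleting it if $|\Sigma_j|=1$. Every $P_{j,e}$ has smaller weight than $P$, so
$o(\sigma c)<o(\sigma)$.

Let $c'$ lie outside $\up(\sigma c)$. If $\varphi_\sigma(c')\notin P$, we keep its image.
Otherwise $\varphi_\sigma(c')=(u_1,\dots,u_l)$ is not above $\varphi_\sigma(c)$. Take the least
$j$ such that $w_j$ is not a subword of $u_j$. Matching $w_j$ greedily from the left gives
\[
  u_j=z_0\,b_1\,z_1\cdots b_e\,z_e,\qquad e<|w_j|,\quad
  z_i\in(\Sigma_j\setminus\{b_{i+1}\})^* .
\]
We map $c'$ into $P_{j,e}$ by replacing $u_j$ with $(z_0,\dots,z_e)$. If two images in
$P_{j,e}$ are comparable, then so are the tuples they came from. Thus $\varphi_{\sigma c}$ has
the required properties.

This step creates at most $\|c\|$ boxes, each with at most $\|c\|$ more factors than $P$. So
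the family for $\sigma$ has at most $|Q|+\|\sigma\|$ boxes, each with at most $d+\|\sigma\|$
factors. The bound on the norm follows. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}
By Lemma~\ref{lem:rank}, the exponents in \eqref{eq:rank} decrease strictly. An update at
position $i$ leaves the first $i-1$ terms and the $i$-th exponent unchanged, and decreases
the $i$-th coefficient by one. Hence it decreases $\mathit{rank}(s)$.

For $Q\times\nat^d$ all exponents are below $\omega^{d+1}<\omega^\omega$. For channels they are
below $\omega^{\omega^\omega}$. So in each case of the theorem all ranks are below
$\omega^\beta$, where $\FF{\beta}$ is the claimed class.

Measure a state of the algorithm by the length of the input together with that of the current
staircase. By Lemma~\ref{lem:examples} and the definition of the tolerances, one iteration
takes time elementary in this size. The size of the next state and the numbers $1/h_i$ are
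therefore elementary in it. By Lemma~\ref{lem:rank}, so is the norm of $\mathit{rank}(s)$. Thus
Theorem~\ref{thm:length} applies with a fixed elementary function $g$. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lem:codes}}

\begin{proof}
\emph{Counter codes.} Property~1 is clear, and $\pi(w[n])=\pi(w)[n]$ gives property~2. The
program \lab{climb} guesses $i\in[0..r]$ and moves $n$ tokens from $y$ to $x$. If $i>0$, it
decrements $\ell_{i-1}$ once for each moved token and once more, and then resets
$\ell_0,\dots,\ell_{i-1}$. Finally it increments $\ell_i$. This gives property~3.

\emph{Word codes.} Ordinal addition is nondecreasing in both arguments, so $\kappa$ is monotone
for the subword order. An embedding of $w$ into $w'$ maps the occurrences of $\#$ injectively,
and it embeds the prefix before each occurrence into the prefix before its image. This proves
property~1.

For property~2, note that the first $\#$ of $w$ contributes a smallest term of $\pi(w)$. Passing
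to $w[n]$ does not change the other terms; in the third case this is because
$\omega^i(n+1)+\omega^{i+1}=\omega^{i+1}$. In the first case the smallest term is $1$ and
disappears. In the second, $\omega^{\kappa(u)+1}$ becomes $\omega^{\kappa(u)}(n+1)$. In both cases
$\pi(w[n])=\pi(w)[n]$. In the third case, the exponent $\lambda=\kappa(u)+\omega^{i+1}$ becomes
$\lambda'=\kappa(u)+\omega^i(n+1)<\lambda$. The normal form of $\lambda$ is $\xi+\omega^{i+1}$
for some $\xi\le\kappa(u)$, so $\lambda[n]=\xi+\omega^i(n+1)\le\lambda'$.

For property~3, the code is kept in one channel while a second channel is empty. The program
\lab{climb} guesses one of the three cases. In the first, it writes $\#$ to the second channel and
moves $n$ tokens. In the others, it copies a word $u$ without $\#$ letter by letter, reads
$\#^{n+1}a_0$ or $a_i^{n+1}\#a_{i+1}$, and writes $a_0\#$ or $a_{i+1}\#$, respectively. It moves
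one token from $y$ to $x$ with each of the first $n$ letters of the block that it reads. In all
cases it then copies an arbitrary word $u'$, empties the first channel, and exchanges the roles of
the channels in its control state. If $w'$ is the word written, the letters read spell $w'[n]$.
This is possible exactly when $w'[n]$ is a subword of $w$. \qed
\end{proof}

\subsection{Proof of Lemma \ref{lem:ladder}}

At \lab{restart} and at \lab{choose} we have $y=0$. There we call $x$ the \emph{resource} and
$\pi(w)$ the \emph{level}. The resource never increases, and each restart lowers it by one. An
attempt \emph{succeeds with $n'$} if it returns to \lab{choose} with resource $n'$ without passing
through \lab{fail}. This requires at least $n'$ heads in a row. Together with
Lemma~\ref{lem:codes}, this gives two facts.
\begin{description}
\item[(A1)] After any history and under any strategy, an attempt succeeds with some $n'\ge n$ with
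probability at most $2^{-n}$.
\item[(A2)] If an attempt from level $\gamma$ succeeds with $n'$ and reaches level $\gamma'$, then
$\gamma'[n']\le\gamma$.
\end{description}
Let $Z(\beta,n)$ be the set of configurations at \lab{choose} with level at least $\beta$ and
resource at least $n$. Put $\err(n)=5n\,2^{-n}$, which decreases for $n\ge2$. Every play that
reaches $q_F$ visits $Z(\alpha,k)$, and $\err(k)\le1/4$. So the first part of
Lemma~\ref{lem:ladder} is a case of the following.

\begin{lemma}
Let $n\ge\max(8,N\beta)$. From \lab{restart} with resource below $F_\beta(n)$, every strategy
visits $Z(\beta,n)$ with probability at most $\err(n)$.
\end{lemma}

\begin{proof}
We use transfinite induction on $\beta$, for all $n$ at once. If $\beta=0$, the resource is at
most $n$, and it is below $n$ at the first visit of \lab{choose}.

Let $\beta>0$ and $\xi=\beta[n]$. We claim that the first visit of $Z(\beta,n)$ is strictly
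preceded by a visit of $Z(\xi,n)$. Since a restart gives level $0$, that first visit results from
an attempt that succeeds with some $n'\ge n$ and leads from a level $\gamma$ to a level
$\gamma'\ge\beta$. The resource before the attempt was at least $n$, so $\gamma<\beta$. If
$\gamma'>\beta$, then \eqref{eq:norm} and (A2) give $\beta\le\gamma'[n']\le\gamma$, a
contradiction. Hence $\gamma'=\beta$ and $\gamma\ge\beta[n']\ge\xi$. This proves the claim.

Put $x_j=F_\xi^{\,j}(2n)$. Let $P_j$ be the supremum of the probability of visiting $Z(\beta,n)$,
over all strategies and all configurations at \lab{restart} with resource below $x_j$. Whether
$\beta$ is a successor or a limit, we have $F_\beta(n)\le x_{n+1}$. So it suffices to bound
$P_{n+1}$.

With resource below $2n$, fewer than $2n$ restarts are completed. A visit of $Z(\beta,n)$ requires
that the first attempt after one of them succeeds with some $n'\ge n$. By (A1),
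$P_0\le2n\,2^{-n}$.

Now start with resource below $x_{j+1}=F_\xi(x_j)$. Consider a play that visits $Z(\beta,n)$, and
its earlier first visit of $Z(\xi,n)$. One of the following happens.
\begin{itemize}
\item The resource at that moment is at least $x_j$, so the play visits $Z(\xi,x_j)$. Since
$x_j\ge2n\ge N\xi$, the induction hypothesis bounds the probability of this by
$\err(x_j)\le\err(2n)$.
\item The attempt made at that moment succeeds with some $n'\ge n$. By (A1), this has probability
at most $2^{-n}$.
\item The attempt fails, the play returns to \lab{restart} with resource below $x_j$, and it visits
$Z(\beta,n)$ afterwards. This has probability at most $P_j$.
\end{itemize}
There is no further case, because after a success with $n'<n$ the set $Z(\beta,n)$ is unreachable.
Thus $P_{j+1}\le\err(2n)+2^{-n}+P_j$. Since $10(n+1)\le2^n$ for $n\ge8$, we obtain
\[
  P_{n+1}\le(3n+1)\,2^{-n}+10n(n+1)\,4^{-n}\le(4n+1)\,2^{-n}\le\err(n).
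\]
This completes the induction. \qed
\end{proof}

The function $f$ is monotone. So the second part of Lemma~\ref{lem:ladder} follows from the next
lemma, applied to $w^*$ and $k$.

\begin{lemma}
For every code $w$, every $n\in\nat$ and every $\eta\in(0,1)$ there is a resource with which
Player~1, starting at \lab{restart}, can reach \lab{choose} with code $w$ and resource $n$ with
probability at least $1-\eta$.
\end{lemma}

\begin{proof}
We use induction on $\pi(w)$. If $\pi(w)=0$, the resource $n+1$ suffices.

Otherwise choose $K\ge1$ with $(1-2^{-n})^K\le\eta/2$, and put $x_0=n$. As $\pi(w[n])<\pi(w)$, the
induction hypothesis for $w[n]$, $x_j$ and $\eta/(2K)$ gives a resource $x_{j+1}$. Necessarily
$x_{j+1}>x_j$.

From \lab{restart} with resource $x_{j+1}$, Player~1 first aims at \lab{choose} with code $w[n]$ and
resource $x_j$, and then makes an attempt with $n$ coin tosses. If all show heads, \lab{climb}
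yields code $w$ and resource $n$. Otherwise Player~1 moves all tokens back and is at \lab{restart}
with resource $x_j$. The initial resource $x_K$ allows $K$ such trials. The probability that one of
the $K$ preparations fails is at most $\eta/2$, and so is the probability that all $K$ attempts are
made and fail. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Let $\beta$ be $\omega$, $\omega^\omega$ or $\omega^{\omega^\omega}$, and fix a language in
$\FF{\beta}$. From an input word, build a deterministic two-counter machine $M$ that starts from
zero and decides this word. It halts if the word is rejected, and increments a counter forever if
the word is accepted. Counter machines simulate Turing machines with elementary overhead
\cite{Min67}. Hence a function in $\mathcal{F}_{<\beta}$ computes from the word a number $k\ge8$
such that, in the rejecting case, the sum of the counters of $M$ is bounded by some $S$ with
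$S+1<F_\beta(k-1)$.

Put $\alpha=\beta[k-1]$, so that $F_\beta(k-1)=F_\alpha(k-1)\le F_\alpha(k)$. In each case
$N\alpha=k$, and we choose a code $w^*$ of $\alpha$ as follows.
\begin{itemize}
\item For $\beta=\omega$ we have $\alpha=k$. Take counter codes with $r=0$ and $w^*=(k)$.
\item For $\beta=\omega^\omega$ we have $\alpha=\omega^k$. Take counter codes with $r=k$ and
$w^*=(0,\dots,0,1)$.
\item For $\beta=\omega^{\omega^\omega}$ we have $\alpha=\omega^{\omega^k}$. Take word codes with
$r=k$ and $w^*=a_k\#$.
\end{itemize}
The MDP starts with all counters and channels empty. Player~1 plays any number of rounds of the
budget program for $M$, and then enters the ladder program at \lab{restart} with the current value
of $x$. The size of the MDP is polynomial in $k$ and the size of $M$.

If the word is accepted, then by Lemma~\ref{lem:budget} Player~1 can enter the ladder with any
resource, and the value is $1$ by Lemma~\ref{lem:ladder}. If it is rejected, the resource is at
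most $S+1<F_\alpha(k)$, and the value is at most $1/4$.

The counters $z_1$ and $z_2$ are zero between rounds. For $\beta=\omega$ they can therefore serve as
$y$ and $\ell_0$, so three counters suffice. \qed
\end{proof}

\end{document}
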